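# Exact one-parameter superscaling of level spacing distributions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The superscaling relation between two Rényi entropies of the level spacing distribution is analysed without choosing an interpolation formula. All families that join the Wigner surmise to the Poisson law by successive multiplicative convolutions are classified, and sharp bounds on their entropies are derived. Families with $s^\beta$ repulsion and an exponential tail are constructed that obey one and the same relation exactly in all three symmetry classes. For infinitely many Rényi orders such an exact relation is shown to be incompatible with level repulsion, in any model.

## 1. Introduction

Two limits frame the spectral statistics of a disordered conductor. In a good metal the distribution $P(s)$ of the spacing between neighbouring levels is that of random matrix theory. It is well approximated by the Wigner surmise $W_\beta(s)=A_\beta s^\beta e^{-B_\beta s^2}$, with $\beta=1,2,4$ for orthogonal, unitary and symplectic symmetry [1]. A proof of bulk universality for the weakly disordered Anderson model has recently been announced [2]. In the insulator one finds the Poisson law $\mathcal E(s)=e^{-s}$.

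A third distribution appears at the Anderson transition [3]. Simulations show that it combines the repulsion $P(s)\sim s^\beta$ with a tail $\ln P(s)\sim-as$ [4,5]. Deformed random matrix ensembles reproduce its shape, with a separate fit in each class [6].

Varga, Hofstetter and Pipek [7,8] found numerically that two rescaled Rényi entropies of $P(s)$ follow a single curve for all three classes. To account for this *superscaling* they wrote $P$ as a multiplicative convolution of $W_\beta$ with a trial function. Similar mixtures were later used in superstatistics [9]. The trial function gives three close curves, which agree within the line width when no cut-off in $s$ is imposed [7]. Three questions remained, and we know of no later answer to them. Is this agreement special to the trial function? Can it be exact? What do two entropies imply for the whole distribution?

Here we answer these questions for all families built from such convolutions, and we prove one restriction that holds for every model. The tools are classical: infinite divisibility [10], higher convex orders [11] and majorization [12]. We do not derive the convolution property from the Anderson Hamiltonian.

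## 2. The model and the results

A *spacing law* is a distribution of $s>0$ with $\langle s\rangle=1$. With $K(z)=\ln\langle s^z\rangle$, the shape parameters of Refs. [8,13] are $-\ln q=K(2)$ and $S_{str}=K(2)-K'(1)$. They are rescaled as

$$
\tilde Q=\frac{\ln(q_W/q)}{\Delta_\beta},\qquad \tilde S=\frac{S_{str}-S_W}{D_\beta},\tag{1}
$$

where $\Delta_\beta=\ln(q_W/q_P)$ and $D_\beta=S_P-S_W$, and the indices $W$ and $P$ refer to $W_\beta$ and $\mathcal E$. We impose no cut-off in $s$, so $q_P=1/2$. (The value $0.5295$ in Ref. [8] is that of $e^{-s}$ restricted to $s<5$.)

**Table 1.** Normalization constants; $\gamma$ is Euler's constant.

| $\beta$ | $\Delta_\beta$ | $D_\beta$ | $\rho_\beta=\Delta_\beta/D_\beta$ |
|---|---|---|---|
| 1 | $\ln\frac{\pi}{2}=0.451583$ | $\frac\gamma2+\ln\frac{\sqrt\pi}{2}=0.167826$ | 2.6908 |
| 2 | $\ln\frac{16}{3\pi}=0.529247$ | $\frac\gamma2-\frac12+\ln\frac{8}{3\sqrt\pi}=0.197072$ | 2.6856 |
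| 4 | $\ln\frac{256}{45\pi}=0.593785$ | $\frac\gamma2-\frac14+\ln\frac{32}{15\sqrt\pi}=0.223929$ | 2.6517 |

Write $P\circ Q$ for the law of a product of independent variables with laws $P$ and $Q$. The ansatz of Refs. [7,8] is $P=W_\beta\circ Q$. We allow any point of the family to serve as the reference. A **flow** is a weakly continuous family of spacing laws $P_t$, $0\le t\le1$, such that

$$
P_0=W_\beta,\qquad P_1=\mathcal E,\qquad P_{t'}=P_t\circ Q_{t,t'}\quad(t<t')\tag{2}
$$

for some spacing laws $Q_{t,t'}$. We shall see that the family of Refs. [7,8] is a flow.

For $0<y<1$ define

$$
k_z(y)=y^z-1+z(1-y),\qquad \nu_\beta(y)=\frac{1+y-y^\beta}{(1-y^2)\ln(1/y)} .\tag{3}
$$

A **profile** is a measurable function $\chi:(0,1)\to[0,1]$. It defines a spacing law $P_\chi$ through

$$
K(z)=K_W(z)+\int_0^1k_z(y)\,\chi(y)\,\nu_\beta(y)\,dy,\qquad \operatorname{Re}z>-1.\tag{4}
$$

We call $\chi$ *regular* if it equals 0 near $y=0$ and 1 near $y=1$.

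**(I) Classification.** *The flows are exactly the families $P_{\chi_t}$ in which $\chi_t$ increases from 0 to 1 and $\tilde Q$ is continuous in $t$. For a regular profile,*

$$
P_\chi(s)\sim C_0s^\beta\ \ (s\to0),\qquad P_\chi(s)\sim C_\infty e^{-as}\ \ (s\to\infty),\tag{5}
$$

*with $0<C_0,C_\infty<\infty$ and $\ln a=\int_0^1(1-y)(1-\chi)\nu_\beta\,dy$.*

From now on flows are parametrized by $t=\tilde Q$. Introduce

$$
\phi(y)=\frac{1-y}{(1+y)\ln(1/y)},\qquad r(y)=\frac{y(y-1-\ln y)}{(1-y)^2}=\int_0^1\frac{\tau y\,d\tau}{1-\tau+\tau y}.\tag{6}
$$

Both functions increase strictly from 0 to $1/2$; note that $\phi(e^{-x})=\tanh(x/2)/x$. Equation (4) gives

$$
\tilde Q=\int\chi\,dm_\beta,\qquad \tilde S=\rho_\beta\int\chi\, r\,dm_\beta,\qquad dm_\beta=\frac{\phi(y)(1+y-y^\beta)}{\Delta_\beta}\,dy,\tag{7}
$$

where $m_\beta$ is a probability measure. Let $Y_\beta(v)$ solve $m_\beta\big((Y,1)\big)=v$, and put

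$$
\Sigma_\beta(t)=\rho_\beta\int_0^t r\big(Y_\beta(v)\big)\,dv.\tag{8}
$$

This curve is strictly concave and joins $(0,0)$ to $(1,1)$. It belongs to the *cut-off laws* $P^*$, whose profile $\chi^*$ is the indicator function of $(Y_\beta(t),1)$.

**(II) Sharp bounds.** *The points reached by flows are exactly those with $0\le\tilde Q\le1$ and*

$$
1-\Sigma_\beta(1-\tilde Q)\le\tilde S\le\Sigma_\beta(\tilde Q).\tag{9}
$$

*Let $P$ lie on a flow, and let $P^*$ have the same $\tilde Q$. Let $f\in C^3(0,\infty)$ satisfy $|f'''|\le C(s^{-2}+s^N)$ for some $C,N\ge0$. Then $\langle f\rangle_P\le\langle f\rangle_{P^*}$ if $f'''\ge0$, and in general*

$$
\big|\langle f\rangle_{P^*}-\langle f\rangle_P\big|\le D_\beta\big[\Sigma_\beta(\tilde Q)-\tilde S\big]\,\sup_s s^2|f'''(s)|.\tag{10}
$$

On the upper boundary, therefore, the two entropies determine the entire distribution. Near it they determine it approximately.

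**(III) Approximate superscaling.** *Use any nondecreasing profile $\chi(y)$ in all three classes. Then $\tilde Q$ and $\tilde S$ each differ from their orthogonal values by less than $0.023$ for $\beta=2$ and by less than $0.04$ for $\beta=4$. Moreover $|\Sigma_\beta-\Sigma_1|<0.02$.*

**(IV) Exact superscaling.** *Let $\sigma$ be concave, with $\sigma(0)=0$ and $\sigma(1)=1$. There are flows with $\tilde S=\sigma(\tilde Q)$ in all three classes if and only if*

$$
\sigma\le\Sigma_{\min}:=\min(\Sigma_1,\Sigma_2,\Sigma_4).\tag{11}
$$

*If $\Sigma_{\min}-\sigma\ge c\,t(1-t)$ for some $c>0$, they can be chosen so that (5) holds for every $0<t<1$.*

The two shape parameters are the members $z=0$ and $z=1$ of a family of differences of Rényi entropies,

$$
R(z)=K(2)-\frac{K(z)}{z-1},\qquad \tilde R(z)=\frac{R(z)-R_W(z)}{R_P(z)-R_W(z)}.\tag{12}
$$

Thus $\tilde R(0)=\tilde Q$ and $\tilde R(1)=\tilde S$.

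**(V) Other orders.** *Let $P$ and $P'$ be arbitrary spacing laws for which $\langle s^2\rangle$ and $\langle s^{-1-\epsilon}\rangle$ are finite, for some $\epsilon>0$. Rescale them in two different classes $\beta$ and $\beta'$. If $\tilde R(z)=\tilde R'(z)$ for infinitely many $z\in[0,1]$, then $P=W_\beta$ and $P'=W_{\beta'}$. For any finite set of orders in $[0,1]$, in contrast, there are flows obeying (5) for $0<t<1$ on which these entropies agree exactly in all three classes.*

The first half of (V) assumes no convolution property. Its condition on the negative moment holds whenever $P(s)\le Cs^b$ with some $b>0$.

The following sections prove (I)–(V) in turn.

## 3. Classification of the flows

We start from Malmstén's formula

$$
\ln\frac{\Gamma(c+w)}{\Gamma(c)}=w\,\frac{\Gamma'(c)}{\Gamma(c)}+\int_0^\infty\frac{(e^{-wx}-1+wx)\,e^{-cx}}{x(1-e^{-x})}\,dx .
$$

For a spacing law proportional to $s^be^{-Bs^p}$ take $c=(b+1)/p$, $w=z/p$ and $y=e^{-x/p}$. The term linear in $z$ is fixed by $K(1)=0$, so

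$$
K(z)=\int_0^1k_z(y)\,\frac{y^b\,dy}{(1-y^p)\ln(1/y)}.\tag{13}
$$

The Wigner surmise has $(b,p)=(\beta,2)$ and the Poisson law has $(b,p)=(0,1)$. The difference of their weights in (13) is $\nu_\beta$, which is positive.

The integral in (4) is a Lévy–Khintchine exponent [10]. It describes an infinitely divisible variable $\ln U$ with jumps $\ln y$, no Gaussian part, and $\langle U\rangle=1$. Call the law of $U$ $Q_\chi$. Then $P_\chi=W_\beta\circ Q_\chi$, and $\chi=1$ gives $\mathcal E$.

If $\chi_t$ increases, (2) holds with $Q_{t,t'}=Q_{\chi_{t'}-\chi_t}$. If $\tilde Q$ is continuous, $\chi_t$ is continuous in $L^1(m_\beta)$. Since $k_{i\xi}(y)/(1-y)^2$ is bounded for each real $\xi$, the family is then weakly continuous.

Conversely, take a flow and put $\varphi_t(\xi)=\langle s^{i\xi}\rangle_t$. The relation $\mathcal E=P_t\circ Q_{t,1}$ implies

$$
|\varphi_t(\xi)|\ge|\Gamma(1+i\xi)|>0 .
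$$

Hence the logarithm of a variable with law $Q_{t,t'}$ has characteristic function $\varphi_{t'}/\varphi_t$. By weak continuity this ratio tends to 1 as $t'-t\to0$, uniformly in $t$ and in bounded $\xi$. Subdividing $[t,t']$ therefore writes this logarithm as a sum of independent, uniformly small terms. By Khintchine's theorem on such sums it is infinitely divisible [10].

Gaussian variances and Lévy measures are unique and nonnegative, and they add under convolution. Those of $Q_{0,t}$, $Q_{t,t'}$ and $Q_{t',1}$ must add up to $0$ and $\nu_\beta\,dy$. So $Q_{0,t}$ has no Gaussian part, and its Lévy measure is $\chi_t\nu_\beta\,dy$ with $0\le\chi_t\le\chi_{t'}\le1$. The unit mean fixes the drift, which gives (4). At a jump of $\tilde Q$ the one-sided limits of $\chi_t$, and hence of $P_t$, would differ. So $\tilde Q$ is continuous.

Now let $\chi$ be regular. The jumps of $\ln U$ are bounded, so all its exponential moments are finite. Monotone convergence in $P_\chi(s)=\langle U^{-1}W_\beta(s/U)\rangle$ gives the first part of (5), with $C_0=A_\beta\langle U^{-\beta-1}\rangle$.

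The measure $d\bar\nu=(1-\chi)\nu_\beta\,dy$ has a finite mass $n$ and lives on $(0,\bar y]$ for some $\bar y<1$. From (4),

$$
\langle s^z\rangle=e^n\,\Gamma(1+z)\,a^{-z}\exp\Big(-\int y^z\,d\bar\nu\Big).
$$

Expanding the exponential and inverting term by term yields

$$
P_\chi(s)=a\,e^n\sum_{j\ge0}\frac{(-1)^j}{j!}\int\frac{e^{-as/(y_1\cdots y_j)}}{y_1\cdots y_j}\,d\bar\nu(y_1)\cdots d\bar\nu(y_j).\tag{14}
$$

The series converges in total variation, and uniformly for $s$ bounded away from 0. For $as\ge1$ the terms with $j\ge1$ sum to $O(e^{-as/\bar y})$. This proves (5) with $C_\infty=ae^n$, and completes the proof of (I).

Several known interpolations are flows. By (13), so is any continuous path from $(\beta,2)$ to $(0,1)$ along which neither $b$ nor $p$ increases. This covers Brody's family for $\beta=1$, and paths through the semi-Poisson laws [14].

The trial function of Refs. [7,8] is $Q_{\chi=1}(s)$ multiplied by $s^g$ and normalized again. This shifts $z$ to $z+g$ in the moments, so its profile is $\chi=y^g$. That profile is not regular. For $g<\beta$ it gives $P(s)\propto s^g$ at small $s$, instead of $s^\beta$.

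## 4. Bounds on the Rényi entropies

Let $\chi$ and $\chi^*$ have the same $\tilde Q$, and write $Y=Y_\beta(\tilde Q)$. The signed measure $d\lambda=(\chi^*-\chi)\,dm_\beta$ has total mass zero and the sign of $y-Y$. Therefore

$$
\Sigma_\beta(\tilde Q)-\tilde S=\rho_\beta\int\big[r(y)-r(Y)\big]\,d\lambda\ge0 .
$$

Applying this to $1-\chi$ gives the lower bound in (9). Convex combinations of the two extreme profiles fill the region between the bounds. Every profile lies on a flow, obtained by interpolating linearly from 0 to $\chi$ and then from $\chi$ to 1.

To compare the distributions themselves we use a sign-change argument. Related criteria for the convex ordering of Lévy processes are given in Ref. [15]. Taylor's formula gives

$$
k_z(y)=z(z-1)(1-y)^2h_z(y),\qquad h_z(y)=\int_0^1(1-\tau)(1-\tau+\tau y)^{z-2}d\tau.\tag{15}
$$

Since $\lambda$ has mass zero we may subtract $h_z(Y)$ from $h_z(y)$. This gives

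$$
K^*(z)-K(z)=z(z-1)(z-2)\,\Delta_\beta\!\int\! d\lambda(y)\!\int_Y^y\!dy'\!\int_0^1\!\tau(1-\tau)(1-\tau+\tau y')^{z-3}d\tau .
$$

The factors $d\lambda(y)$ and $\int_Y^y dy'$ have the same sign. The triple integral is thus of the form $\int u^{z-3}d\omega(u)$ with a nonnegative measure $\omega$.

Next, let $\langle\cdot\rangle_\theta$ denote the average for the profile $(1-\theta)\chi+\theta\chi^*$. Because (4) is linear in the profile,

$$
\langle s^z\rangle_{P^*}-\langle s^z\rangle_P=\big[K^*(z)-K(z)\big]\int_0^1\langle s^z\rangle_\theta\,d\theta .
$$

A product of Mellin transforms of nonnegative measures is again such a transform. Hence

$$
\langle s^z\rangle_{P^*}-\langle s^z\rangle_P=z(z-1)(z-2)\int_0^\infty u^{z-3}\,dG(u)\tag{16}
$$

with a nonnegative measure $G$.

The laws $P$ and $P^*$ have the same moments of order 0, 1 and 2. All their positive moments are finite. Expanding $f$ about $s=1$ with integral remainder therefore gives

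$$
\langle f\rangle_{P^*}-\langle f\rangle_P=\int_0^\infty f'''(u)\,G_0(u)\,du,\tag{17}
$$

where $2G_0(u)=\langle(s-u)_+^2\rangle_{P^*}-\langle(s-u)_+^2\rangle_P$. For $u<1$ the remainder contains $-(u-s)_+^2$ instead of $(s-u)_+^2$. The two differ by a quadratic polynomial in $s$, so they give the same $G_0$. The bound assumed on $f'''$ justifies exchanging the integrals.

Take $f=s^z$ with $\operatorname{Re}z=3$ and compare (17) with (16). Uniqueness of the Mellin transform gives $G_0\,du=dG$, so $G_0\ge0$. Finally take $f=-s\ln s$, for which $f'''=s^{-2}$. Then

$$
\int_0^\infty \frac{G_0(u)}{u^2}\,du=D_\beta\big[\Sigma_\beta(\tilde Q)-\tilde S\big].
$$

Together with (17) this proves (II).

One consequence can be compared with published data. By (II), $P^*$ has the largest moments of every order above two. The decay rate $a=\sup\{\theta:\langle e^{\theta s}\rangle<\infty\}$ of any law on a flow is therefore at least that of $P^*$. For $\beta=1$ and $Y=e^{-X}$ this reads

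$$
\ln\frac{\pi\langle s^2\rangle}{4}=\int_0^X e^{-x}\,\frac{\tanh(x/2)}{x}\,dx,\qquad \ln a\ge\int_X^\infty\frac{dx}{x(e^x+1)}.\tag{18}
$$

The critical value $\langle s^2\rangle/2\approx0.714$ quoted in Ref. [16] gives $X\approx0.261$ and $a\gtrsim1.96$. The measured rate is $1.9\pm0.1$ [4], so within its error it lies on the bound. A more accurate value below the bound would exclude every flow. We have not made this comparison in the other two classes.

## 5. Approximate superscaling

A nondecreasing profile is an average of indicator functions of intervals $(Y,1)$, and (7) is linear. It therefore suffices to treat the cut-off profiles.

For $\tilde Q$ put $d=\phi$ and $I_\beta=\Delta_\beta$. For $\tilde S$ put $d=\phi r$ and $I_\beta=D_\beta$. In both cases $d$ is increasing. With $c=I_\beta/I_1-1$, the difference between class $\beta$ and class 1 is

$$
F(Y)=\frac1{I_\beta}\int_Y^1d(y)\,(y-y^\beta-c)\,dy,\qquad F(0)=F(1)=0 .\tag{19}
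$$

The concave function $y-y^\beta-c$ has two zeros $u_-<u_+$ in $(0,1)$. So $F$ rises on $(0,u_-)$, falls on $(u_-,u_+)$ and rises again on $(u_+,1)$. Let $J_-$ and $J_+$ be the integrals of the polynomial $c-y+y^\beta$ over $(0,u_-)$ and $(u_+,1)$. Then

$$
-\frac{d(1)J_+}{I_\beta}\le F\le\frac{d(u_-)J_-}{I_\beta}.
$$

Table 2 lists the values, which prove the first part of (III).

**Table 2.** Bounds on $F$. The columns $J_\pm$, $d(u_-)$ and the last two are upper bounds.

| $\beta$ | quantity | $c$ | $u_-$ | $u_+$ | $J_-$ | $J_+$ | $d(u_-)$ | $\max F$ | $-\min F$ |
|---|---|---|---|---|---|---|---|---|---|
| 2 | $\tilde Q$ | 0.17198 | 0.221 | 0.779 | 0.0172 | 0.0172 | 0.5 | 0.0163 | 0.0163 |
| 2 | $\tilde S$ | 0.17426 | 0.225 | 0.775 | 0.0177 | 0.0177 | 0.25 | 0.0225 | 0.0225 |
| 4 | $\tilde Q$ | 0.31490 | 0.326 | 0.859 | 0.0503 | 0.0199 | 0.454 | 0.0385 | 0.0168 |
| 4 | $\tilde S$ | 0.33429 | 0.349 | 0.846 | 0.0569 | 0.0227 | 0.152 | 0.0387 | 0.0254 |

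For the boundary curves write

$$
\Sigma_1'-\Sigma_\beta'=\rho_\beta\big[r(Y_1)-r(Y_\beta)\big]+(\rho_1-\rho_\beta)\,r(Y_1).
$$

The left side integrates to zero, so $|\Sigma_1-\Sigma_\beta|$ is bounded by the integral of its positive part. Let $F$ refer to $\tilde Q$. The set of $v$ with $Y_\beta(v)<y<Y_1(v)$ has length $[-F(y)]_+$. Hence

$$
|\Sigma_1-\Sigma_\beta|\le\rho_\beta\int_0^1r'(y)\,[-F(y)]_+\,dy+1-\frac{\rho_\beta}{\rho_1}.\tag{20}
$$

For $\beta=2$ we have $F\ge0$ on $(0,0.22)$ and $r(0.22)>0.265$. The right side of (20) is then below $2.686\times0.0163\times0.235+0.002<0.013$.

For $\beta=4$, the function $\phi$ lies between $0.48$ and $0.5$ on $[\frac12,1]$, and $\int_{1/2}^1(y-y^4-c)\,dy>0.023$. Thus $\Delta_4F(\frac12)\ge0.48\times0.023-0.02J_+>0$, so $F\ge0$ on $(0,\frac12)$. With $r(\frac12)=2\ln2-1$, the right side of (20) is below $2.652\times0.0168\times0.114+0.0146<0.02$. This completes the proof of (III).

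For $\chi=y^g$, Eq. (7) gives $\tilde S/\tilde Q\to\rho_\beta/2$ as $g\to\infty$. The three curves of Refs. [7,8] thus start with the slopes $1.345$, $1.343$ and $1.326$. They are close because the three ratios $\rho_\beta$ happen to be close, and they are not identical.

## 6. Exact superscaling

The necessity of (11) is the upper bound in (9). For sufficiency fix $\beta$, write $\Sigma=\Sigma_\beta$, and regard profiles as functions of $v=m_\beta\big((y,1)\big)$. Then

$$
\tilde Q=\int_0^1\chi\,dv,\qquad\tilde S=\int_0^1\chi\,\Sigma'\,dv .
$$

We use Ryff's theorem [12]. Let $f,g\in L^1(0,1)$ have equal integrals, with $g$ nonincreasing. Suppose that $\int_Af\le\int_0^{|A|}g$ for every measurable set $A$. Then $f=Tg$ for a positive linear operator $T$ on $L^1(0,1)$ that preserves integrals and satisfies $T1=1$.

For concave $\sigma\le\Sigma$ the theorem applies to $f=\sigma'$ and $g=\Sigma'$. Put $\chi_t=T^*\mathbf 1_{(0,t)}$, where $T^*$ is the adjoint. These profiles increase from 0 to 1, and

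$$
\int_0^1\chi_t\,dv=t,\qquad\int_0^1\chi_t\,\Sigma'\,dv=\int_0^tT\Sigma'=\sigma(t).
$$

By (I) they define the required flow.

To obtain regular profiles we treat the two ends of the interval separately. For small $\epsilon$ prescribe, on $(0,\epsilon)\cup(1-\epsilon,1)$,

$$
\chi_t=\mathbf 1_{(0,\epsilon t)}+\mathbf 1_{(1-\epsilon,\,1-\epsilon+\epsilon t)}.\tag{21}
$$

This makes $\chi_t$ regular for $0<t<1$. On the middle interval write $v=\epsilon+(1-2\epsilon)w$, and put

$$
\begin{aligned}
f_\epsilon(t)&=\sigma'(t)-\epsilon\Sigma'(\epsilon t)-\epsilon\Sigma'(1-\epsilon+\epsilon t),\\
g_\epsilon(w)&=(1-2\epsilon)\,\Sigma'\big(\epsilon+(1-2\epsilon)w\big).
\end{aligned}
$$

Both functions integrate to $\Sigma(1-\epsilon)-\Sigma(\epsilon)$. Since $\Sigma'$ is continuous on $[0,1]$, the error $\eta=\|f_\epsilon-\sigma'\|_\infty+\|g_\epsilon-\Sigma'\|_\infty$ tends to zero with $\epsilon$.

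Let $|A|=\alpha$. The change in $\int_Af-\int_0^\alpha g$ caused by $\epsilon$ is at most $\eta\alpha$. Passing to the complements shows that it is also at most $\eta(1-\alpha)$. Therefore

$$
\int_Af_\epsilon-\int_0^\alpha g_\epsilon\le-c\,\alpha(1-\alpha)+\eta\min(\alpha,1-\alpha)\le0
$$

as soon as $2\eta\le c$. Ryff's theorem now gives $f_\epsilon=Tg_\epsilon$, and we set $\chi_t=T^*\mathbf 1_{(0,t)}$ in the variable $w$. Adding the contribution of (21) yields $\tilde Q=t$ and $\tilde S=\sigma(t)$. This proves (IV).

The extra condition in (IV) holds for $\sigma=(1-\theta)\Sigma_{\min}+\theta t$ with any $0<\theta\le1$. Exact superscaling with the asymptotics (5) is therefore possible arbitrarily close to the largest admissible curve.

## 7. Rényi entropies of other orders

By (4) and (15), a profile changes $R(z)$ by $\Delta_\beta\int(1-zh_z)\,\chi\,dm_\beta$. For $0\le z\le1$ we have $0\le zh_z<1$, so the denominator in (12) is positive.

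To prove the first part of (V), let $A$ and $A'$ be the numerators in (12) for the two laws. Reduce $\epsilon$ below 1 if necessary. Then $A$, $A'$, $R_W$ and $R_{W'}$ are real analytic on $(-1-\epsilon,2)$. The Poisson function

$$
R_P(z)=\ln2-\frac{\ln\Gamma(1+z)}{z-1}
$$

is analytic on $(-1,2)$. Equality of the rescaled entropies means

$$
(A-A')\,R_P=A\,R_{W'}-A'R_W.\tag{22}
$$

If this holds at infinitely many points of $[0,1]$, it holds on all of $(-1,2)$.

Suppose that $A-A'$ does not vanish identically. Then (22) makes $R_P$ meromorphic at $z=-1$. This is impossible, because $R_P$ diverges there logarithmically. Hence $A=A'$, and (22) becomes $A\,(R_{W'}-R_W)=0$, so $A\equiv0$. Setting $z=0$ gives $K(2)=K_W(2)$. Then $K=K_W$ on an interval, so $P=W_\beta$, and likewise $P'=W_{\beta'}$.

Level repulsion is essential here. The constant profiles $\chi_t=t$ give $\tilde R(z)=t$ for all $z$ and $\beta$, but their moments $\langle s^z\rangle$ diverge as $z\to-1$.

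For the second part take finitely many orders $z_i$, including $z=0$. In the variable $v$ we have $\tilde R(z_i)=\int_0^1\chi\,e_i\,dv$, where the $e_i$ are bounded and $\int_0^1e_i\,dv=1$. We construct regular profiles with $\tilde R(z_i)=t$ in each class. It is enough to do this for a maximal linearly independent subset of the $e_i$, since the other equations then follow by linearity.

Use (21) at the two ends. On $M=(\epsilon,1-\epsilon)$ put $\chi_0=0$ and $\partial_t\chi_t=1+\sum_jc_j(t)e_j$, where

$$
\sum_jc_j(t)\int_Me_ie_j\,dv=\int_{(0,1)\setminus M}e_i\,dv-\epsilon\,e_i(\epsilon t)-\epsilon\,e_i(1-\epsilon+\epsilon t).
$$

This equation says precisely that $\partial_t\tilde R(z_i)=1$. For small $\epsilon$ the Gram matrix on the left has a bounded inverse, and the right side is $O(\epsilon)$. Hence $c_j=O(\epsilon)$ and $\partial_t\chi_t\ge0$. The right side integrates to zero over $0<t<1$, so $\chi_1=1$. The profiles thus define a flow, and (V) is proved.

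## 8. Conclusion

We have replaced the trial function behind the superscaling relation by a complete description of the convolution flows from the Wigner surmise to the Poisson law. Approximate superscaling holds for every common nondecreasing profile. Exact superscaling is possible along precisely those concave curves that lie below $\Sigma_{\min}$, and it is compatible with $s^\beta$ repulsion and an exponential tail. In any model with level repulsion it can hold for only finitely many orders in $[0,1]$, apart from the Wigner point itself.

Whether the three-dimensional Anderson model follows a flow is not settled here. Since the surmise is itself an approximation, it can at best do so approximately. The inequalities (9), (10) and (18) provide parameter-free tests of this hypothesis.
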